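\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HC}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\newcommand{\om}{\varpi}
\newcommand{\barg}{\bar g}
\newcommand{\uw}{\underline{w}}

\title{Good differentials on the Hecke category, via connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elias and Qi classified the good differentials on the simply laced diagrammatic Hecke category: the degree $+2$ derivations compatible with the decompositions that categorify the defining relations of the Hecke algebra. We give a short proof of their theorem. Every differential is the commutator with a connection on Bott--Samelson bimodules. Consequently no relation of the category has to be checked, and goodness can be read off from the linear parts of these bimodules. The argument also finishes the classification of all differentials, which had been left incomplete at the $A_3$ Zamolodchikov relation.
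\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

The theorem reproved here comes from categorification at a root of unity. We begin with the two notions from that subject which enter its statement.

\subsection{Categorification at a root of unity}

\begin{defn}
A \emph{differential} on a graded $\Bbbk$-linear monoidal category is a $\Bbbk$-linear operator $d$ of degree $+2$ on its morphism spaces, such that
\[ d(FG)=d(F)G+Fd(G),\qquad d(F\ot G)=d(F)\ot G+F\ot d(G). \]
\end{defn}

If $\Bbbk$ is a field of characteristic $p$ and $d^p=0$, the result is a \emph{$p$-dg category}. Its Grothendieck group is a module over a ring of cyclotomic integers \cite{Kho,Qi}. This suggests passing from a categorification at generic $q$ to one at a root of unity by adding a differential, as was done for quantum groups in \cite{KQ,EQsmall}.

\subsection{Fantastic filtrations}

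A direct sum decomposition need not give a relation in the $p$-dg Grothendieck group, since $d$ can mix the summands. Suppose $X\cong\bigoplus M_j$, with inclusions $i_j$ and projections $p_j$. Form the graph having an edge $k\to j$ whenever $p_jd(i_k)\ne0$. The decomposition is a \emph{fantastic filtration} if this graph has no loops and no oriented cycles \cite[\S5]{EQsmall}, and in that case $[X]=\sum[M_j]$. We often use the identity
\begin{equation}\label{eq:flip} d(p_j)i_k=-p_jd(i_k), \end{equation}
which holds because $d$ kills identity maps.

\subsection{The Hecke category and its differentials}

Elias and Qi \cite{EQ} call a differential on the diagrammatic Hecke category $\HC$ \emph{good} if the decompositions lifting the quadratic and braid relations are fantastic. Their main theorem describes all good differentials in simply laced type. Nontrivial ones occur only in finite and affine type $A$, and for the symmetric group there are essentially two. Their proof writes the derivative of each generator as a general linear combination of diagrams, solves for the coefficients by differentiating the relations of $\HC$, and then computes each graph.

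Our proof has three steps.
\begin{itemize}
\item A connection on Bott--Samelson bimodules acts on bimodule maps by commutator, and this action is automatically a derivation. It preserves $\HC$: the only generator in doubt is the $6$-valent vertex, which is controlled by its values on two elements.
\item A differential which kills polynomials and enddots is zero, for degree reasons. So the first step produces every differential.
\item Each condition in the definition of goodness now says that a linear polynomial, or a linear element of a bimodule, vanishes.
\end{itemize}
Apart from standard relations of $\HC$, the input is that $\HC$ acts faithfully on Bott--Samelson bimodules. We use no result of \cite{EQ}. We do not address the conjecture of \cite{EQ} on the full $p$-dg Grothendieck group, nor the examples in $S_4$ and $S_8$ discussed there.

\subsection{Earlier work}

Connections on Bott--Samelson bimodules, including twists by linear polynomials, are not new. In type $A$ they appear in the Witt algebra action of Khovanov and Rozansky \cite{KR} and in the $p$-dg link homology of Qi and Sussan \cite{QS}. The introduction of \cite{EQ} points out that the former induces the good differential. Related actions were found by Kitchloo \cite{Kit} and, on foams, by Qi, Robert, Sussan and Wagner \cite{QRSW}. What we add is that connections account for all differentials, for every realization considered, and that this makes the classification short.

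Our one color argument runs an observation of \cite[\S4.4]{EQ} in reverse. The normalization in \S\ref{ss:typeA} essentially follows \cite[\S6.7]{EQ}. The uniqueness statement in \S\ref{ss:unique} is analogous to the theorem of Antor and Elias \cite{AE} that gradings and object-preserving autoequivalences of $\HC$ are determined on dots and polynomials.

\section{The answer}\label{sec:answer}

Let $(W,S)$ be a simply laced Coxeter system, with a realization $V$ over a commutative domain $\Bbbk$ satisfying the assumptions of \S\ref{sec:prelim}. Put $R=\mathrm{Sym}(V)$, with the \emph{linear} polynomials $V$ in degree $2$, and write $\pa_s$ for the Demazure operators. The category $\HC$ of \cite{EK,EW} is generated by polynomials and the morphisms
\[ \epsilon_s\colon B_s\to R,\qquad \eta_s\colon R\to B_s,\qquad \Delta\colon B_s\to B_sB_s,\qquad \mu\colon B_sB_s\to B_s \]
(enddot, startdot, split and merge), the $4$-valent vertices $\chi\colon B_sB_u\to B_uB_s$ for $m_{su}=2$, and the $6$-valent vertices
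\[ \phi\colon X=B_sB_tB_s\longrightarrow Y=B_tB_sB_t,\qquad \psi\colon Y\longrightarrow X \]
for $m_{st}=3$. Let $\Delta_f$ and $\mu_f$ be the trivalent vertices with $f\in R$ placed between the two legs.

\begin{thm}\label{thm:all}
For a differential $d$ on $\HC$ there are $g_s\in V$ with $d(\epsilon_s)=g_s\epsilon_s$. The map $d\mapsto(d|_R,(g_s)_{s\in S})$ is a bijection onto the set of pairs consisting of a $W$-equivariant differential on $R$ and an arbitrary family of linear polynomials. Moreover $d(\alpha_s)=z_s\alpha_s$ for some $z_s\in V^s$, and with $\barg_s=z_s-g_s$ one has
\begin{equation}\label{eq:onecolor}
d(\eta_s)=\barg_s\eta_s,\qquad d(\Delta)=-\Delta_{g_s},\qquad d(\mu)=-\mu_{\barg_s}.
\end{equation}
\end{thm}

Formulas for $d(\chi)$ and $d(\phi)$ are given in \S\ref{ss:formulas}. In particular every ``potential differential'' of \cite[Theorem 2.1]{EQ} preserves the $A_3$ Zamolodchikov relation, as suspected there.

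For $m_{st}=3$ define $p_s=-\mu(\id\ot\epsilon_t\ot\id)\colon X\to B_s$ and $i_s=(\id\ot\eta_t\ot\id)\Delta\colon B_s\to X$, and define $p_t,i_t$ symmetrically. The braid relation is categorified by the standard identities
\begin{equation}\label{eq:braid}
p_si_s=\id,\qquad \phi i_s=0,\qquad p_s\psi=0,\qquad \psi\phi+i_sp_s=\id_X,
\end{equation}
and their images under $s\leftrightarrow t$, $\phi\leftrightarrow\psi$.

\begin{defn}[\cite{EQ}]\label{def:good}
A differential is \emph{good} if the following hold.
\begin{itemize}
\item[(G1)] For each $s$, some decomposition $B_sB_s\cong B_s(1)\oplus B_s(-1)$ is fantastic.
\item[(G2)] For $m_{su}=2$, we have $\chi^{-1}d(\chi)=0$.
\item[(G3)] For each ordered pair $(s,t)$ with $m_{st}=3$,
\begin{itemize}
\item[(a)] $d(p_s)i_s=0$, and at least one of $d(p_s)\psi$ and $d(\phi)i_s$ is zero;
\item[(b)] $\psi d(\phi)\psi=0$.
\end{itemize}
\end{itemize}
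\end{defn}

Condition (G3) says that the graph of \cite[\S6.4]{EQ} has no loops or cycles. Part (a) concerns the decomposition of $X$, and part (b) the identification of its top summand with that of $Y$. No choice is involved in (G2) or (G3), because the maps there span their spaces of degree zero morphisms, by the double leaves theorem \cite{EW,EWloc}.

Put $\kappa_s=\pa_s(g_s)\in\Bbbk$. Here is the main theorem, which is \cite[Theorem 2.3]{EQ}.

\begin{thm}\label{thm:good}
A differential is good if and only if the following conditions hold.
\begin{enumerate}
\item For each $s$, $d(g_s)=g_s^2$ and $\barg_s=s(g_s)$. If $g_s\neq0$ then $\kappa_s\ne0$ (that is, $g_s\notin R^s$) and $g_s\in\kappa_sV$.
\item If $m_{su}=2$ then $u(g_s)=g_s$.
\item If $m_{st}=3$ then $st(g_s)=g_t$, and either $t(g_s)=g_s$ or $s(g_t)=g_t$.
\end{enumerate}
Every pair as in Theorem \ref{thm:all} which satisfies these conditions comes from a unique good differential.

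For a good differential, the $g_s$ in a connected component of the Coxeter graph are all zero or all nonzero. In the nonzero case $\kappa=\kappa_s$ is constant on the component, and exactly one alternative in (3) holds for each edge. Write $s\to t$ if $t(g_s)=g_s$; then $g_t=s(g_s)$, and $g_t$ is fixed by $sts$. This orientation is \emph{consistent}: each vertex has at most one incoming and at most one outgoing edge.
\end{thm}

\begin{rem}
The condition $g_s\in\kappa_sV$ is automatic when $\Bbbk$ is a field and $\kappa_s\ne0$. In \cite{EQ}, consistency is tested on parabolic subgroups of type $A_3$. The version above implies that one, and it also covers Coxeter graphs containing triangles, which may have no such subgroup.
\end{rem}

\begin{cor}\label{cor:types}
If the Coxeter graph is connected and some good differential has $g_s\ne0$, then $W$ has type $A_n$, $\tilde A_n$ or $A_\infty$. Apart from $A_1$, each of these graphs has exactly two consistent orientations, and both arise from good differentials.
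\end{cor}

\begin{thm}\label{thm:typeA}
Let $W=S_n$ and $s_i=(i,i+1)$, and let $d$ be good with $g_{s_i}\ne0$. There are $x_1,\dots,x_n\in V$, permuted by $S_n$ in the usual way, and a scalar $\lambda=\pm\kappa$, such that
\[ \alpha_{s_i}=x_i-x_{i+1},\qquad d(x_i)=\lambda x_i^2, \]
and either $g_{s_i}=\lambda x_i$ for all $i$ or $g_{s_i}=\lambda x_{i+1}$ for all $i$. The $x_i$ are algebraically independent, except that in characteristic $2$ they may be subject to the single relation $\sum x_i=0$. If $\lambda$ is invertible, for instance over a field, then after an object-fixing automorphism of $\HC$ one may take $\lambda=1$.
\end{thm}

By Theorem \ref{thm:all}, on the realization spanned by the $x_i$ this leaves two differentials. Turning diagrams upside down exchanges them, since it exchanges $g_s$ and $\barg_s$.

\begin{thm}\label{thm:dp}
Let $d$ be good, and assume $d^k(V)\subset k!\,R$ for all $k$ (as happens when $V$ is spanned by the $x_i$). Then $d^k(F)$ is divisible by $k!$ for every morphism $F$. If $\Bbbk$ is a field of characteristic $p$, then $d^p=0$ and the defining relations of the Hecke algebra hold in the $p$-dg Grothendieck group.
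\end{thm}

\section{Preliminaries}\label{sec:prelim}

\subsection{Realizations and bimodules}

Our assumptions are those of \cite[\S3]{EQ}. The $\Bbbk$-module $V$ is free, and $s(f)=f-\pa_s(f)\alpha_s$. The Cartan matrix is the usual one, so $\pa_s(\alpha_t)$ is $2$, $0$ or $-1$ when $m_{st}$ is $1$, $2$ or $3$. Demazure surjectivity holds, so that $\alpha_s\ne0$ and there is $\om_s\in V$ with $\pa_s(\om_s)=1$. Then $R=R^s\oplus R^s\om_s$. Finally,
\begin{equation}\tag{$\star$} V=V^s+V^t\quad\text{whenever }s\ne t. \end{equation}
It follows that $(\pa_s,\pa_t)\colon V\to\Bbbk^2$ is surjective.

For $\uw=(s_1,\dots,s_k)$, the Bott--Samelson bimodule $B_{\uw}=B_{s_1}\cdots B_{s_k}$ is $R\ot_{R^{s_1}}\cdots\ot_{R^{s_k}}R$, graded so that $\one=1\ot\cdots\ot1$ has degree $-k$. We rely on the following foundational result.

\begin{thm}[{\cite{EK,EW}; in this generality \cite[Theorem 1.3]{Abe}}]\label{thm:faithful}
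There is a faithful graded monoidal functor from $\HC$ to $R$-bimodules, which sends $B_{\uw}$ to the bimodule above, is given on one color generators by
\begin{align*}
\epsilon_s(a\ot b)&=ab, & \eta_s(1)&=\om_s\ot1-1\ot s(\om_s),\\
\Delta(a\ot b)&=a\ot1\ot b, & \mu(a\ot f\ot b)&=a\,\pa_s(f)\ot b,
\end{align*}
and sends $\chi,\phi,\psi$ to degree zero maps fixing $\one$.
\end{thm}

Abe's hypothesis is the vanishing of certain quantum binomial coefficients. For our Cartan matrix it reads $[2]=0$ when $m=2$ and $[3]=0$ when $m=3$, and these hold. The sources take $S$ and the rank of $V$ finite. The general case, needed only for $A_\infty$, follows because a morphism involves finitely many colors and variables.

We regard morphisms of $\HC$ as bimodule maps from now on; fullness is never used. Besides \eqref{eq:braid} and the invertibility of $\chi$, we use these relations of $\HC$.
\begin{itemize}
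\item[(R1)] $B_s$ is a Frobenius algebra, with cup $\Delta\eta_s$ and cap $\epsilon_s\mu$. We have $\epsilon_s\eta_s=\alpha_s$, and $f\ot\id-\id\ot s(f)=\pa_s(f)\eta_s\epsilon_s$ for $f\in R$.
\item[(R2)] Rotation by cups and caps takes $\Delta$ to $\mu$, and $\phi$ to $\psi$.
\item[(R3)] An enddot on any upper leg of a $4$- or $6$-valent vertex produces a linear combination of diagrams built from dots and trivalent vertices.
\end{itemize}

\subsection{Linear elements}

The bimodule $B_{\uw}$ is a commutative ring with unit $\one$. For $f\in R$ and $0\le j\le k$, let $f^{[j]}$ be the element with $f$ in tensor factor $j$, and abbreviate $f^{[0]}$ to $f$. Multiplication by $f^{[j]}$ is the morphism of $\HC$ which places $f$ to the right of the first $j$ strands.

In $B_s$ put $e=\om_s^{[0]}-\om_s^{[1]}$. From $R=R^s\oplus R^s\om_s$ one finds that $\{\one,e\}$ is a left $R$-basis, that $\ker\epsilon_s=Re$, and that
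\begin{equation}\label{eq:e}
f^{[1]}e=s(f)e,\qquad e^2=\alpha_se,\qquad \eta_s(1)=\alpha_s^{[0]}-e=\alpha_s^{[1]}+e.
\end{equation}
Since $s$ acts nontrivially on the domain $R$, the first equation shows that
\begin{equation}\label{eq:nocentral}
\text{a bimodule map $F\colon R\to B_s$ with $\epsilon_sF=0$ is zero.}
\end{equation}
Also $\mu_f\Delta_{f'}=\pa_s(ff')\,\id$. If $f\ne0$, then one of $\pa_s(f)$ and $\pa_s(f\om_s)$ is nonzero. Hence
\begin{equation}\label{eq:nonzero}
\Delta_f\ne0\quad\text{and}\quad\mu_f\ne0\qquad\text{for }f\ne0.
\end{equation}

Let $e_j\in B_{\uw}$ be the copy of $e$ in the factor $B_{s_j}$. The squarefree monomials in the $e_j$ form a left $R$-basis. So the elements of degree $2-k$, which we call \emph{linear}, form the module $V\oplus\Bbbk e_1\oplus\dots\oplus\Bbbk e_k$. Most of our computations use nothing but the rule
\begin{equation}\label{eq:rule}
f^{[j]}=f^{[j-1]}-\pa_{s_j}(f)\,e_j\qquad(f\in V).
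\end{equation}
Primes denote elements of the target of $\chi$ or $\phi$.

\begin{lem}\label{lem:gen}
\begin{enumerate}
\item If $m_{su}=2$, the bimodule $B_sB_u$ is generated by $\one$, and $\chi(e_1)=e_2'$, $\chi(e_2)=e_1'$.
\item If $m_{st}=3$, the bimodule $X$ is generated by $\one$ and $\xi:=i_s(\one)=\alpha_t+e_1-e_2$. We have
\[ \phi(\xi)=0,\qquad \phi(e_1+e_3)=e_2',\qquad \phi(e_2)=e_1'+e_3',\qquad \phi(e_1)=e_1'+e_3'-\alpha_t. \]
\end{enumerate}
\end{lem}

\begin{proof}
The subbimodule $M$ generated by $\one$ is a subring. It contains $f^{[0]}-f^{[k]}=\sum_j\pa_{s_j}(f)e_j$ for each $f\in V$, and $\chi$ and $\phi$ send $f^{[0]}-f^{[k]}$ to the element of the same name. By $(\star)$ we may choose $f$ on which either of the two Demazure operators is $1$ and the other is $0$. This proves (1). In case (2) it shows that $e_1+e_3$ and $e_2$ lie in $M$, and it gives their images. As $e_1^2=\alpha_se_1$, we get $X=M+Me_1$. By \eqref{eq:e} and \eqref{eq:rule}, $\xi=\alpha_t^{[1]}-e_2=\alpha_t+e_1-e_2$, so $X=M+M\xi$. Finally $\phi(\xi)=0$ by \eqref{eq:braid}, and this determines $\phi(e_1)$.
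\end{proof}

Symmetrically, $Y$ is generated by $\one$ and $\xi':=i_t(\one)=\alpha_s+e_1'-e_2'$.

\section{All colors at once}

This section proves Theorem \ref{thm:all}.

\subsection{Constructing differentials}

Let $d$ be a $W$-equivariant differential on $R$. Differentiating $\alpha_s=\om_s-s(\om_s)$ gives $d(\alpha_s)=z_s\alpha_s$, where $z_s=\pa_s(d(\om_s))\in V^s$. Differentiating $\alpha_s\pa_s(f)=f-s(f)$ then gives
\begin{equation}\label{eq:dpa} \pa_s(d(f))=d(\pa_s(f))+z_s\pa_s(f). \end{equation}

Since $d$ preserves each $R^s$, it extends to a derivation $\nabla_0$ of each ring $B_{\uw}$, acting on the tensor factors by the Leibniz rule. For a bimodule map $F$ put $d_0(F)=\nabla_0F-F\nabla_0$. This is again a bimodule map. The operator $d_0$ satisfies both Leibniz rules, and it restricts to $d$ on $R$.

\begin{lem}\label{lem:preserve} The operator $d_0$ preserves $\HC$. \end{lem}

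\begin{proof}
It suffices to consider generators. Clearly $d_0(\epsilon_s)=0$ and $d_0(\Delta)=0$, while \eqref{eq:dpa} gives $d_0(\mu)=-z_s\mu$. Next, $\epsilon_sd_0(\eta_s)=d(\alpha_s)=\epsilon_s(z_s\eta_s)$, so $d_0(\eta_s)=z_s\eta_s$ by \eqref{eq:nocentral}.

As $\nabla_0(\one)=0$, both $d_0(\chi)$ and $d_0(\phi)$ kill $\one$. Hence $d_0(\chi)=0$ by Lemma \ref{lem:gen}. We claim that
\[ d_0(\phi)=-\phi\,d_0(i_s)\,p_s. \]
Both sides kill $\one$, since $p_s(\one)=0$. They agree on $\xi=i_s(\one)$, as one sees by differentiating $\phi i_s=0$. So they are equal by Lemma \ref{lem:gen}. The right side lies in $\HC$, because $i_s$ is built from a dot and a trivalent vertex. The same applies to $\psi$.
\end{proof}

Now take any family $g_s\in V$, and put
\[ \theta_{\uw}=\sum_{j=1}^k g_{s_j}^{[j-1]}\in B_{\uw}. \]
Multiplication by $\theta_{\uw}$ is a morphism of $\HC$, and for a concatenation of two words it equals $\theta\ot\id+\id\ot\theta$. So the commutator with the connection $\nabla=\nabla_0-\theta$, namely
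\[ d(F)=d_0(F)+F\circ\theta-\theta\circ F, \]
is a differential on $\HC$ extending the given one on $R$. From the values of $d_0$ we read off
\[ d(\epsilon_s)=g_s\epsilon_s,\qquad d(\eta_s)=(z_s-g_s)\eta_s,\qquad d(\Delta)=-\Delta_{g_s},\qquad d(\mu)=-z_s\mu+\mu_{g_s}. \]
These are the formulas \eqref{eq:onecolor}, since $z_s\mu=\mu_{z_s}$. We also record that if $F\colon B_{\uw}\to B_{\uw'}$ fixes $\one$, then
\begin{equation}\label{eq:key} d(F)(\one)=F(\theta_{\uw})-\theta_{\uw'}. \end{equation}

\subsection{There are no others}\label{ss:unique}

Let $d$ be any differential on $\HC$. Since $B_s$ is generated by $\one$, we have $d(\epsilon_s)=g_s\epsilon_s$ with $g_s=d(\epsilon_s)(\one)\in V$. Differentiate the last relation in (R1) and evaluate on $e$. Every term on the right begins by applying $\epsilon_s$, so it vanishes. By \eqref{eq:e} the left side gives $(d(f)-s(d(s(f))))\,e$. Thus $d|_R$ is $W$-equivariant.

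Subtracting the differential constructed above from $d|_R$ and $(g_s)$, we are reduced to the following lemma.

\begin{lem} A differential which kills $R$ and all enddots is zero. \end{lem}

\begin{proof}
Let $F$ be $\Delta$, $\chi$ or $\phi$, and suppose that $d$ kills the composite of $F$ with an enddot on any one upper leg. We claim that $d(F)(\one)=0$. Indeed $F$ fixes $\one$, so $d(F)(\one)$ is a linear element $f+\sum c_je_j$, and it is killed by each of these enddots. The enddot in position $i$ kills $e_i$, and takes $\one$ and the other $e_j$ to distinct basis elements. So $f=0$ and $c_j=0$ for $j\ne i$. There are at least two choices of $i$, and the claim follows.

Now $\epsilon_sd(\eta_s)=d(\alpha_s)=0$, so $d(\eta_s)=0$ by \eqref{eq:nocentral}. An enddot on either upper leg of $\Delta$ gives the identity, so $d(\Delta)=0$ by the claim. Thus $d$ kills the cup. Differentiating a zigzag identity shows that a rotation of $d(\mathrm{cap})$ is zero, so $d$ kills the cap. By (R2) it kills $\mu$.

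By (R3), the claim now applies to $\chi$ and $\phi$. In addition $d(\phi)i_s=-\phi d(i_s)=0$, so $d(\phi)(\xi)=0$. Lemma \ref{lem:gen} gives $d(\chi)=0$ and $d(\phi)=0$, and likewise $d(\psi)=0$.
\end{proof}

This proves Theorem \ref{thm:all}. In what follows, \eqref{eq:onecolor} and \eqref{eq:key} are available for every differential.

\section{One color considerations}

Fix $s$ and drop it from the notation. By \eqref{eq:onecolor}, $d(\Delta_f)=\Delta_{d(f)-gf}$.

\begin{prop}\label{prop:one}
Condition (G1) holds for $s$ if and only if condition (1) of Theorem \ref{thm:good} does.
\end{prop}

\begin{proof}
Let $i_\pm,p_\pm$ be the inclusions and projections for the summands $B_s(\pm1)$. The map $i_+$ has degree $-1$, so it sends $\one$ to a multiple of $\one$ and is a multiple of $\Delta$. By rotation, $p_-$ is a multiple of $\mu$. The multiples are units, since these maps split. After rescaling, $i_+=\Delta$ and $p_-=\mu$, and so
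\[ p_-d(i_+)=-\mu\Delta_g=-\kappa\,\id. \]

Suppose the decomposition is fantastic. There are no loops, so $\id=i_+p_++i_-p_-$ and \eqref{eq:flip} give
\begin{equation}\label{eq:forced}
-\Delta_g=d(i_+)=-\kappa\, i_-,\qquad -\mu_{\barg}=d(p_-)=\kappa\, p_+.
\end{equation}
If $\kappa=0$, then $g=\barg=0$ by \eqref{eq:nonzero}, and (1) holds. Assume $\kappa\ne0$. Then $\Delta_g(\one)=g-\kappa e_1$ is divisible by $\kappa$, so $g\in\kappa V$. The edge from $+$ to $-$ is present, so no edge can leave the vertex $-$. This means $d(i_-)=0$. Hence $\Delta_{d(g)-g^2}=0$, and $d(g)=g^2$. Differentiating $\kappa\alpha=g-s(g)$ now yields
\[ \kappa\alpha z=g^2-s(g)^2=\kappa\alpha\,(g+s(g)), \]
so $\barg=z-g=s(g)$.

Conversely, assume (1). We can write $g=\kappa\om$ with $\pa(\om)=1$, taking any such $\om$ if $g=0$. Put $i_-=\Delta_{\om}$ and $p_+=-\mu_{s(\om)}$. Using $\mu_f\Delta_{f'}=\pa(ff')\,\id$ and $R=R^s\oplus R^s\om$, we see that $i_\pm,p_\pm$ form a decomposition. It satisfies \eqref{eq:forced}, so there are no loops. If $\kappa=0$ there is no edge from $+$ to $-$. If $\kappa\ne0$ then $\kappa\,d(i_-)=\Delta_{d(g)-g^2}=0$, and there is no edge from $-$ to $+$.
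\end{proof}

\section{Two distant colors}

\begin{prop}\label{prop:distant}
Let $m_{su}=2$. Then $d(\chi)=0$ if and only if $u(g_s)=g_s$ and $s(g_u)=g_u$.
\end{prop}

\begin{proof}
By \eqref{eq:rule}, $\theta_{(s,u)}=g_s+g_u-\pa_s(g_u)e_1$ and $\theta_{(u,s)}=g_s+g_u-\pa_u(g_s)e_1'$. So \eqref{eq:key} and Lemma \ref{lem:gen} give
\begin{equation}\label{eq:dchi} d(\chi)(\one)=\pa_u(g_s)e_1'-\pa_s(g_u)e_2'. \end{equation}
This value determines $d(\chi)$, and $e_1',e_2'$ are linearly independent.
\end{proof}

\section{Two adjacent colors}

Let $m_{st}=3$.

\subsection{The braid relation and its idempotent decomposition}

\begin{prop}\label{prop:a}
Condition (G3a) holds if and only if $g_t=\barg_s$ or $g_s=\barg_t$.
\end{prop}

\begin{proof}
We use $\id_X=i_sp_s+\psi\phi$. The maps $d(p_s)i_s$ and $d(p_s)\psi$ both vanish if and only if $d(p_s)=0$. The maps $d(p_s)i_s=-p_sd(i_s)$ and $d(\phi)i_s=-\phi d(i_s)$ both vanish if and only if $d(i_s)=0$. So (G3a) says that $d$ kills $p_s$ or $i_s$. By \eqref{eq:onecolor},
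\begin{equation}\label{eq:pitch}
d(p_s)=-\mu_{g_t-\barg_s}(\id\ot\epsilon_t\ot\id),\qquad d(i_s)=(\id\ot\eta_t\ot\id)\Delta_{\barg_t-g_s}.
\end{equation}
Each of these vanishes only if its polynomial does. To see this, close off the $t$-colored strand with a second dot, which multiplies the polynomial by $\alpha_t$, and apply \eqref{eq:nonzero}.
\end{proof}

\begin{prop}\label{prop:b}
Condition (G3b) holds if and only if $h:=t(g_s)-s(g_t)$ is zero.
\end{prop}

\begin{proof}
Note that $\pa_s(h)=\pa_s(g_s)+\pa_t(g_s)+\pa_s(g_t)$. Using \eqref{eq:rule}, and then $e_2=\alpha_t+e_1-\xi$, we find
\begin{align*}
\theta_X=g_s+g_t^{[1]}+g_s^{[2]}&=2g_s+g_t-\pa_s(g_s+g_t)e_1-\pa_t(g_s)e_2\\
&=g_s+g_t+t(g_s)-\pa_s(h)e_1+\pa_t(g_s)\xi.
\end{align*}
Exchanging $s$ and $t$ negates $h$, so $\theta_Y=g_s+g_t+s(g_t)+\pa_t(h)e_1'+\pa_s(g_t)\xi'$. By \eqref{eq:key},
\begin{equation}\label{eq:dphi}
d(\phi)(\one)=h-\pa_s(h)\phi(e_1)-\pa_t(h)e_1'-\pa_s(g_t)\xi'.
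\end{equation}

Since $\psi$ fixes $\one$ and kills $\xi'$, condition (G3b) holds exactly when \eqref{eq:dphi} lies in $\ker\psi$. This kernel is the image of $i_t$, whose linear part is $\Bbbk\xi'$. So $h=0$ is sufficient. Conversely, suppose that
\[ h-\pa_s(h)(e_1'+e_3'-\alpha_t)-\pa_t(h)e_1'=c\,(\alpha_s+e_1'-e_2') \]
for a scalar $c$. The coefficients of $e_3'$ and $e_2'$ give $\pa_s(h)=0$ and $c=0$. The component in $V$ then gives $h=0$.
\end{proof}

\subsection{Implications in simply laced types}

\begin{proof}[Proof of Theorem \ref{thm:good}]
By Propositions \ref{prop:one} and \ref{prop:distant}, (G1) and (G2) are equivalent to (1) and (2). Assume (1). By Proposition \ref{prop:b}, (G3b) means $t(g_s)=s(g_t)$, that is, $st(g_s)=g_t$. Given this,
\[ g_t=\barg_s\iff s(g_t)=g_s\iff t(g_s)=g_s, \]
and symmetrically $g_s=\barg_t$ is equivalent to $s(g_t)=g_t$. So (G3) is equivalent to (3), by Proposition \ref{prop:a}. Existence and uniqueness are supplied by Theorem \ref{thm:all}.

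As $g_t=st(g_s)$, neighbors vanish together. Consider a component on which the $g_s$ are nonzero. If both alternatives in (3) held, then $g_s=g_t$ would be fixed by $s$, contrary to (1). Suppose $s\to t$. Then $g_t=s(g_s)=g_s-\kappa_s\alpha_s$, and applying $\pa_t$ gives $\kappa_t=\kappa_s$. Also $sts(g_t)=st(g_s)=g_t$. Since $sts=tst$, it follows that $s$ fixes $\barg_t=t(g_t)$.

Let $t\ne u$ be any two vertices of the component. After exchanging them if necessary, either $m_{tu}=2$ or $t\to u$. In both cases $u$ fixes $g_t$ and $t$ fixes $\barg_u$. But $u$ moves $g_u$, and $t$ moves $\barg_t$. Therefore $g_t\ne g_u$ and $\barg_t\ne\barg_u$. An arrow $s\to t$ forces $\barg_s=g_t$, so each end of an arrow determines the other. This is consistency.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:types}]
A connected, consistently oriented graph is a directed path (finite, or infinite at one or both ends) or a directed cycle. Its orientation is determined by that of one edge. For existence, let $V$ have basis $\{x_i\}$, indexed by an interval in $\mathbb Z$ or by $\mathbb Z/n$ with $n\ge3$. Let $s_i$ exchange $x_i$ and $x_{i+1}$, and put $\alpha_{s_i}=x_i-x_{i+1}$ and $d(x_i)=x_i^2$. Then $z_{s_i}=x_i+x_{i+1}$. Both families $g_{s_i}=x_i$ and $g_{s_i}=x_{i+1}$ satisfy (1)--(3), and they give opposite orientations.
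\end{proof}

\subsection{Implications in type $A$}\label{ss:typeA}

\begin{proof}[Proof of Theorem \ref{thm:typeA}]
Suppose $s_1\to s_2\to\cdots$. Put $\lambda=\kappa$, $x_i=g_{s_i}/\kappa$ for $i<n$, and $x_n=s_{n-1}(x_{n-1})$. Then $x_{i+1}=s_i(x_i)=x_i-\alpha_{s_i}$. By (2) and the orientation, $\pa_{s_j}(x_1)=\delta_{1j}$. The Cartan matrix now gives $\pa_{s_j}(x_i)=\delta_{ij}-\delta_{i,j+1}$, so $S_n$ permutes the $x_i$ in the usual way. From (1) and equivariance, $d(x_i)=\lambda x_i^2$.

For the opposite orientation, the previous subsection shows that the family $(\barg_s)$ satisfies (1)--(3), with the arrows reversed and $\kappa$ negated. The same argument gives $\barg_{s_i}=\lambda x_i$ with $\lambda=-\kappa$, and hence $g_{s_i}=\lambda x_{i+1}$.

If $\sum a_ix_i=0$, then applying $\pa_{s_j}$ gives $a_j=a_{j+1}$. So $x_1,\dots,x_{n-1}$ are linearly independent, and the only possible linear relation is $\sum x_i=0$. Linearly independent elements of $V$ are algebraically independent. If $\sum x_i=0$, then differentiating gives $\sum x_i^2=0$. After eliminating $x_n$, the coefficient of $x_1^2$ in this sum is $2$, so $2=0$ in $\Bbbk$.

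Finally, let $\lambda$ be invertible. For a homogeneous morphism $F$ from a word of length $k$ to one of length $l$, put $\sigma(F)=\lambda^{(\deg F+k-l)/2}F$. The exponent is additive under both compositions, and it is an integer on generators. So $\sigma$ is a monoidal automorphism of $\HC$, and $\sigma^{-1}d\sigma=\lambda^{-1}d$.
\end{proof}

\subsection{Formulas for the remaining generators}\label{ss:formulas}

The classification is now complete. For comparison with \cite{EQ}, we express $d(\chi)$ and $d(\phi)$ in diagrams. Let $\beta_j$ be the endomorphism which breaks the $j$th strand, that is, applies $\eta\epsilon$ to it.

\begin{prop}\label{prop:formulas}
Every differential satisfies
\begin{align*}
d(\chi)&=-g_u^{[1]}\circ\chi+\chi\circ g_s^{[1]}+(g_u-g_s)^{[2]}\circ\chi,\\
d(\phi)&=A\,\beta_2\phi+B\,\phi\beta_2+C\,\beta_3\phi+D\,\phi\beta_3+f^{[3]}\circ\phi,
\end{align*}
where $A=-\pa_s(g_t)$, $B=-\pa_t(\barg_s)$, $C=\pa_t(h)$, $D=\pa_s(h)$ and $f=h-D\alpha_s-C\alpha_t$.
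\end{prop}

\begin{proof}
The first formula agrees with \eqref{eq:dchi} on $\one$, by \eqref{eq:rule}. For the second we evaluate on $\one$ and $\xi$. By \eqref{eq:e}, $\beta_j$ is multiplication by $\alpha_{s_j}^{[j]}+e_j$, which for $j=2$ equals $\xi$ in $X$ and $\xi'$ in $Y$.

On $\one$ the right side gives $A\xi'+Ce_3'+D\phi(e_3)+h^{[3]}$. This is \eqref{eq:dphi}, because $h^{[3]}=h-C(e_1'+e_3')-D\phi(e_1+e_3)$.

Let $M$ be as in the proof of Lemma \ref{lem:gen}. Then $\phi(M\xi)=0$, and modulo $M$ we have $\xi\equiv e_1\equiv-e_3$. So on $\xi$ the right side gives $(B-D)\phi(e_1\xi)$. By \eqref{eq:pitch} the left side gives
\[ -\phi\big((\barg_t-g_s)^{[1]}\xi\big)=\pa_s(\barg_t-g_s)\,\phi(e_1\xi). \]
The two scalars differ by $\pa_s(z_t)+\pa_t(z_s)$. Equation \eqref{eq:dpa}, applied to $\alpha_t$, reads $(\alpha_s+\alpha_t)\pa_s(z_t)=z_t-z_s$. Applying $\pa_t$ to this shows that the difference is zero.
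\end{proof}

Expanding $h$ recovers the coefficients in \cite[Theorem 2.1]{EQ}. For a good differential $h=0$, and the formulas become
\begin{equation}\label{eq:goodformulas}
d(\chi)=0,\qquad
d(\phi)=\begin{cases}0&\text{if }s(g_t)=g_t,\\ \kappa(\beta_2\phi-\phi\beta_2)&\text{if }s\to t.\end{cases}
\end{equation}

\section{Divided powers and the Grothendieck group}

\begin{proof}[Proof of Theorem \ref{thm:dp}]
Consider the morphisms $F$ such that $d^k(F)$ is divisible by $k!$ for all $k$. By the Leibniz rule, they are closed under linear combinations and both compositions. They include the polynomials, by hypothesis. Since $d(g_s)=g_s^2$ and $d(\barg_s)=\barg_s^2$, we have
\[ d^k(\epsilon_s)=k!\,g_s^k\epsilon_s,\qquad d^k(\eta_s)=k!\,\barg_s^k\eta_s,\qquad d^2(\Delta)=0,\qquad d^2(\mu)=0. \]
So they include dots and trivalent vertices, and hence cups and caps. By (3) and \eqref{eq:goodformulas}, $d$ kills $\chi$ and one of $\phi,\psi$. The other $6$-valent vertex is a rotation of this one, by (R2). Thus all morphisms are included.

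Now let $\Bbbk$ be a field of characteristic $p$, so that $d^p=0$. Short exact sequences of $p$-dg modules give distinguished triangles in the derived category \cite{Qi}. Hence a finite split exact sequence in $\HC$, whose maps have degree zero and are killed by $d$, gives a vanishing alternating sum in the Grothendieck group. We exhibit one such sequence for each relation.

For the quadratic relation use $(i_+,p_-)$ if $g_s=0$, and $(i_-,p_+)$ otherwise; these are killed by $d$, by \eqref{eq:forced}. For the commuting relation use $\chi$. For the braid relation, label the colors so that $s(g_t)=g_t$, and therefore $g_s=\barg_t$. By \eqref{eq:pitch} and \eqref{eq:goodformulas}, $d$ kills every map in
\[ 0\longrightarrow B_s\xrightarrow{\ i_s\ }B_sB_tB_s\xrightarrow{\ \phi\ }B_tB_sB_t\xrightarrow{\ p_t\ }B_t\longrightarrow0, \]
which is split exact by \eqref{eq:braid}. So $[B_sB_tB_s]-[B_s]=[B_tB_sB_t]-[B_t]$.
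\end{proof}

\end{document}
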